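# Frobenius manifolds of Calabi–Yau manifolds are not determined by periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct simply connected Calabi–Yau manifolds with isomorphic variations of Hodge structure in all degrees and isomorphic Chow motives, whose Barannikov–Kontsevich Frobenius manifolds are not isomorphic. We also show that Mirror Symmetry for variations of Hodge structure does not imply Mirror Symmetry for Frobenius manifolds.

## Introduction

Barannikov and Kontsevich [BK] attached a formal Frobenius manifold to every Calabi–Yau manifold $M$. They proposed it as the object which should replace the variation of Hodge structure in Mirror Symmetry when $n=\dim M>3$.

This raises a basic question. Does the extended moduli space contain information which the periods of $M$ do not contain? We show that it does, even for manifolds with holonomy $SU(n)$ and a single complex modulus.

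### 0.1 Background

A Calabi–Yau manifold is here a connected smooth complex projective variety with trivial canonical bundle. The tangent space of its Frobenius manifold at the origin is the algebra
$$HT(M)=\bigoplus_{p,q}H^q(M,\Lambda^pT_M),$$
graded by $p+q$. Isomorphisms of Frobenius manifolds are understood to preserve the grading, or equivalently the Euler field. They therefore induce isomorphisms of these graded algebras, whatever volume forms and opposite filtrations were chosen.

A volume form identifies $H^q(\Lambda^pT_M)$ with $H^{n-p,q}(M)$. The variation of Hodge structure on $H^*(M)$ then records the multiplication by $H^1(T_M)$. This is often the whole algebra. For holonomy $SU(3)$ or $SU(4)$, every nonzero product of three homogeneous classes of positive degree has a factor in $H^1(T_M)$. In any dimension, the part of the Frobenius manifold generated by $H^1(T_M)$ can be reconstructed from the variation [KM], [HM]. The mirrors of projective complete intersections were treated in [Ba].

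For a connected graded algebra $R$ put
$$g_k(R)=\dim\big(R^{>0}/(R^{>0})^2\big)^k .$$
This is the number of generators of degree $k$. We show that periods do not determine it.

### 0.2 Statement of the results

**Theorem 1.** *For every $m\ge1$ and for infinitely many $n$, there are smooth projective families $M^0,\dots,M^m$ of Calabi–Yau $n$-folds over $B=\{\psi\in\mathbb C^*:\psi^{n+2}\ne1\}$ with the following properties.*

1. *The fibres are simply connected, have holonomy $SU(n)$ and satisfy $h^1(T)=1$. The families are versal at every point. A summand of $H^n$ containing $H^{n,0}$ has maximally unipotent monodromy at $\psi=\infty$.*
2. *After a finite étale base change, the variation of Hodge structure $H^k(M^b,\mathbb Q)$ is independent of $b$, for every $k$. The rational Chow motive of $M^b_\psi$ is independent of $b$.*
3. *For all $\psi\in B$ one has $g_8(HT(M^b_\psi))=128\,b$.*

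*In particular, the Frobenius manifolds of $M^b_\psi$ and $M^{b'}_{\psi'}$ are not isomorphic if $b\neq b'$.*

Call $M$ a *Hodge-theoretic mirror* of $W$ if two conditions hold. First, $h^{p,q}(M)=h^{n-p,q}(W)$. Second, a local isomorphism from the Kuranishi space of $M$ to $H^2(W,\mathbb C)$ lifts to an isomorphism of filtered flat bundles $H^*(M,\mathbb C)\cong H^*(W,\mathbb C)$. On the left we take the Gauss–Manin connection and the filtration by $n-p+q$. On the right we take the quantum connection and the filtration by degree.

**Theorem 2.** *There is a Calabi–Yau manifold $W$ of dimension $24$ with two Hodge-theoretic mirrors $M$ and $M'$. They have the same universal cover, the same fundamental group $(\mathbb Z/5)^2$, and isomorphic rational variations of Hodge structure in every degree. For all values of the parameters,*
$$g_{24}(QH(W))=g_{24}(HT(M))=8\cdot40^8,\qquad g_{24}(HT(M'))=12\cdot 40^8 ,$$
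*where $QH$ is small quantum cohomology. Hence the Frobenius manifold of $M'$ is not the one defined by the Gromov–Witten invariants of $W$.*

### 0.3 Derived categories and earlier work

The graded algebra $HT(M)$ is isomorphic to Hochschild cohomology, by a theorem of Kontsevich proved in [CV]. It is therefore a derived invariant [Or]. So the manifolds in Theorem 1 have pairwise inequivalent derived categories, and so do $M$ and $M'$.

Homological Mirror Symmetry implies the Hodge-theoretic one under the hypotheses of [GPS]. Theorem 2 shows that the Hodge-theoretic statement determines neither the category nor the Frobenius manifold of the mirror.

Non-isomorphic threefolds with isomorphic rational Hodge structures were found in [AM], [Sz]. In dimension three the algebra cannot distinguish such examples. Our construction for Theorem 1 combines three known ingredients:

- the orbifolds of Greene and Plesser [GP];
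- the two codes underlying Milnor's isospectral tori [Mi];
- the triangulation theorem of Knudsen, Mumford and Waterman [KKMS].

The scope of the results is limited in three ways. They neither prove nor refute the conjecture in §9 of [BK] for pairs which are homologically mirror. The isomorphisms of Hodge structures are rational, and we make no claim over $\mathbb Z$. The dimensions in Theorem 1 are not made explicit.

## 1. Two codes

We identify binary words with subsets, and write $|w|$ for the weight. A *tetrad* is a word of weight four. A nonzero word of a code is *indecomposable* if it is not a disjoint union of two nonzero words of the code.

The extended Hamming code $e_8$ consists of the empty set, the set $\mathbb F_2^3$, and its $14$ affine planes.

To define $d_{16}^+$, divide sixteen coordinates into eight ordered pairs. The words are of two kinds:

- the $128$ unions of an even number of pairs;
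- the $128$ sets containing one element of each pair, the second element being chosen an even number of times.

Both $e_8\oplus e_8$ and $d^+_{16}$ are self-dual. Both have weight enumerator $1+28x^4+198x^8+28x^{12}+x^{16}$.

For a code $C$ put
$$W_C(s,t)=\sum_{u,w\in C}s^{|u|}t^{|u\cap w|}.$$
The next lemma is a case of the classical equality of the genus two weight enumerators of these codes.

**Lemma 1.1.** *The codes $e_8\oplus e_8$ and $d_{16}^+$ have the same polynomial $W_C$.*

*Proof.* Write $t^{w_i}=\frac12\big((1+t)+(1-t)(-1)^{w_i}\big)$. Since $C=C^\perp$,
$$\sum_{w\in C}t^{|u\cap w|}=|C|\,2^{-|u|}\sum_{v\in C,\ v\subset u}(1-t)^{|v|}(1+t)^{|u|-|v|}.$$
So $W_C$ is determined by the numbers of ordered partitions of the sixteen coordinates into three words of given weights.

Partitions with an empty part are counted by the weight enumerator. In the others the weights are $4,4,8$ in some order, so it suffices to count ordered pairs of disjoint tetrads. In $e_8\oplus e_8$ each tetrad is disjoint from $1+14=15$ others. In $d_{16}^+$ each tetrad is disjoint from $\binom62=15$ others. ∎

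Put $N=16m$. For $0\le b\le m$ define
$$C_b=(e_8\oplus e_8)^{\oplus(m-b)}\oplus(d_{16}^+)^{\oplus b}\subset\mathbb F_2^N .$$
These codes contain the full set of $N$ coordinates, and all their weights are divisible by four.

**Corollary 1.2.** *The polynomial $W_{C_b}$ and the weight enumerator of $C_b$ do not depend on $b$. The code $C_b$ has exactly $128b$ indecomposable words of weight eight.*

*Proof.* Both polynomials are multiplicative under direct sums. An indecomposable word lies in one summand. Every word of weight eight in $e_8\oplus e_8$ contains a tetrad. The same holds for words of the first kind in $d_{16}^+$. A word of the second kind contains no pair, hence no tetrad. ∎

## 2. Smooth quotients of the Dwork family

Let $d\ge N+12$ be even, and put $n=d-2$. We regard $C=C_b$ as a code of length $d$ by appending zeros. Put
$$e=x_1\cdots x_d,\qquad f=\sum_{i=1}^d x_i^d-d\psi e,\qquad X_\psi=\{f=0\}\subset\mathbb P^{d-1}.$$

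Let $\tilde G_0\subset\mu_d^{\,d}$ be the group of diagonal matrices of determinant one. Each $w\in C$ defines a character of order at most two,
$$\chi_w(g)=\prod_{i\in w}g_i^{d/2}.$$
These characters are distinct, because the last coordinate of every word is zero. Let $\tilde G$ be their common kernel. It contains the scalars $\mu_d$. Put $G_0=\tilde G_0/\mu_d$ and $G=\tilde G/\mu_d$.

We have $\tilde G=\Lambda/d\mathbb Z^d$, where
$$\Lambda=\Big\{a\in\mathbb Z^d:\ \sum_i a_i\in d\mathbb Z,\quad \sum_{i\in w}a_i\in2\mathbb Z\ \text{ for all }w\in C\Big\}.$$
The quotient $\mathbb C^d/\tilde G$ is the toric variety of the positive orthant with respect to $\Lambda$. Let
$$\Delta=\Big\{a\in\mathbb R^d_{\ge0}:\sum_i a_i=d\Big\}.$$
A regular unimodular triangulation of $\Delta$ gives a projective crepant resolution of this toric variety. The point of the extra coordinates is that such a triangulation exists.

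**Lemma 2.1.** *For infinitely many even $d$, the simplex $\Delta$ has a regular unimodular triangulation for each $b=0,\dots,m$.*

*Proof.* Call a lattice polytope *good* if it has such a triangulation. We use three results.

(a) Some positive integral multiple of any lattice polytope is good [KKMS, Ch. III].

(b) Every positive integral multiple of a good polytope is good [HPPS, §4].

(c) If $\Pi$ is good and $h\geq 0$ is an integral affine function on $\Pi$, then $\{(a,z):a\in \Pi,\ 0\le z\le h(a)\}$ is good. This is the chimney lemma [HPPS, §2].

Let $L_b\subset\mathbb Z^N$ be defined by the parity conditions in the definition of $\Lambda$. It contains $2\mathbb Z^N$. So
$$\Pi=\Big\{a\in\mathbb R^N_{\ge0}:\sum_i a_i\le2\Big\}$$
is a lattice simplex for $L_b$. By (a) and (b), there are infinitely many $k$ such that $k\Pi$ is good for all the lattices $L_b$. Take $d=2k$.

Forgetting $a_d$ identifies the lattice points of the affine span of $\Delta$ with $L_b\times\mathbb Z^{d-1-N}$. The simplex $\Delta$ is obtained from $k\Pi$ by adding the coordinates $a_j$, for $j=N+1,\dots,d-1$, subject to
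$$0\le a_j\le d-\sum_{i<j}a_i .$$
Apply (c) at each step. ∎

Fix such a $d$, and let $V\to\mathbb C^d/\tilde G$ be the resulting resolution. The group $\mathbb C^*/\mu_d$ acts freely on the preimage $V^\circ$ of $(\mathbb C^d\setminus0)/\tilde G$. The quotient is a smooth projective toric variety $P$ with a birational morphism to $\mathbb P^{d-1}/G$.

The $\tilde G$-invariant polynomials of degree $kd$ are sections of $\mathcal L^k$, for a line bundle $\mathcal L$ on $P$. The section $e$ vanishes to order one on each toric divisor. Hence $\mathcal L=K_P^{-1}$. Define
$$M=M^b_\psi=\{f=0\}\subset P .$$

**Proposition 2.2.** *For $\psi\in B$, the variety $M$ is a simply connected Calabi–Yau manifold, and it is a crepant resolution of $X_\psi/G$.*

*Proof.* The vector fields $x_i\partial_i$ extend to $V$, and
$$x_i\partial_if=d\,(x_i^d-\psi e).\tag{2.1}$$
At a common zero of these functions we have $e^d=\psi^de^d$. Thus $e=0$, and then $x=0$. So $f$ has no critical points on $V^\circ$, and both $M$ and $X_\psi$ are smooth.

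The variety $M$ is the preimage of $X_\psi/G$ under a morphism with connected fibres. It is therefore connected, and birational to $X_\psi/G$. Adjunction gives $K_M=\mathcal O_M$.

Every element of $\tilde G$ is a product $g'g''$, where $g'\in\tilde G$ acts only on the last three coordinates and $g''$ acts trivially on the last two. Each factor fixes a line of $\mathbb P^{d-1}$ pointwise, so it has a fixed point on $X_\psi$. Thus $G$ is generated by elements with fixed points.

Since $X_\psi$ is simply connected, so is $X_\psi/G$ by [Ar]. Resolving quotient singularities does not change the fundamental group [Ko, §7]. ∎

## 3. Hodge structures and motives

We recall the cohomology of a Fermat variety [De, §7]. For a set $I$ of $s\ge2$ coordinates, let
$$F_I=\Big\{\sum_{i\in I}x_i^d=0\Big\}\subset\mathbb P^{s-1}.$$
Its primitive cohomology is a sum of one-dimensional eigenspaces of $\mu_d^I$. They are indexed by the characters $a\in\{1,\dots,d-1\}^I$ for which $|a|:=\sum a_i/d$ is an integer. The eigenspace of $a$ has Hodge type
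$$(s-1-|a|,\ |a|-1).\tag{3.1}$$

Let $\mathbf 1=(1,\dots,1)$ have length $d$, and put $\tilde C=C\cup(\mathbf 1+C)$. The characters of $\mu_d^{\,d}$ which are trivial on $\tilde G$ can be written uniquely as
$$a=c\,\mathbf 1+\tfrac d2\,w,\qquad 0\le c<\tfrac d2,\quad w\in\tilde C.\tag{3.2}$$
If some coordinate of $a$ is zero, then $c=0$.

Write $E(H)=\sum h^{p,q}(H)\,u^pv^q$ for the Hodge polynomial.

**Proposition 3.1.** *One has $E(H^*(M))=E(H^*(X_\psi)^G)+\Theta(uv)$, where the polynomial $\Theta$ does not depend on $b$.*

*Proof.* The Hodge numbers of a crepant resolution are the orbifold Hodge numbers [Ya]. Thus $E(H^*(M))$ is the sum, over $g\in G$, of the Hodge polynomials of $H^*(X_\psi^g)^G$, each component being weighted by $(uv)^{\mathrm{age}}$. Put $t=uv$.

An element $g\neq 1$ together with one of its eigenspaces is the same as an element $\tilde g\in\tilde G\setminus\{1\}$ having the eigenvalue one. Let $J=\{i:\tilde g_i\neq1\}$, and let $I$ be its complement. The corresponding fixed locus is $F_I$, which is empty if $|I|=1$. Its age is $\sum\theta_i$, where $\tilde g_i=\exp(2\pi \sqrt{-1}\,\theta_i)$ and $0\le\theta_i<1$.

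By (3.2), the invariant primitive cohomology of $F_I$ vanishes unless $I\in\tilde C$, or equivalently $J\in \tilde C$. In that case it is the eigenspace of $(d/2,\dots,d/2)$. By (3.1), the polynomial $E(H^*(F_I)^G)$ equals
$$\varphi_J=1+t+\dots+t^{|I|-2}+[J\in\tilde C]\;t^{|I|/2-1}.$$
Here the bracket is $1$ if the condition holds and $0$ otherwise. Orthogonality of characters gives
$$\Theta(t)=\frac1{|C|}\sum_{0<|J|\le d-2}\ \sum_{w\in C}\varphi_J\,p_{J,w},\qquad
p_{J,w}=\sum_{\substack{\tilde g\in\tilde G_0\\ \{i:\tilde g_i\ne1\}=J}}\chi_w(\tilde g)\,t^{\mathrm{age}(\tilde g)} .$$
By permutation symmetry, $p_{J,w}$ depends only on $|J|$ and $|J\cap w|$.

Consider first the part $1+\dots+t^{|I|-2}$ of $\varphi_J$. For fixed $w$, its contribution summed over all $J$ depends only on $|w|$. So it is determined by the weight enumerator.

The contribution of the last term is determined by the distribution of $(|J|,|J\cap w|)$ on $\tilde C\times C$. A word $J\in\tilde C$ is either a word $u\in C$, or the union of such a word with the last $d-N$ coordinates. In both cases $J\cap w=u\cap w$. So this distribution is determined by $W_C$. Now apply Corollary 1.2. ∎

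In particular $h^{p,0}(M)=0$ for $0<p<n$. Since $M$ is simply connected, its holonomy is $SU(n)$.

**Proposition 3.2.** *After a finite étale base change, the variation $H^k(M^b,\mathbb Q)$ does not depend on $b$.*

*Proof.* Taking the orthogonal complement for the Poincaré pairing gives a decomposition of graded variations
$$H^*(M,\mathbb Q)=H^*(X_\psi,\mathbb Q)^G\oplus K .$$
By Proposition 3.1, $K$ consists of classes of types $(p,p)$, and its graded dimension does not depend on $b$. In each degree its monodromy preserves a lattice and a definite form. So it becomes constant on a finite étale cover.

The characters $\chi_w$ are rational. Hence there is a decomposition into $G_0$-eigenspaces
$$H^*(X_\psi,\mathbb Q)^G=\bigoplus_{w\in C}H^*(X_\psi,\mathbb Q)_{\chi_w}.\tag{3.3}$$
The symmetric group $S_d$ acts on the family $X_\psi$ and normalizes $G_0$. So the isomorphism class of the summand of $w$ depends only on $|w|$. The weight enumerator does not depend on $b$. ∎

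*Remark.* Over $\mathbb C$ these isomorphisms can be chosen to preserve the Poincaré pairing. Permutations preserve it on (3.3). On $K$, a nondegenerate graded complex pairing is determined by the dimensions.

**Proposition 3.3.** *The rational Chow motive of $M^b_\psi$ does not depend on $b$.*

*Proof.* Pullback and pushforward give a splitting $h(M)=h(X_\psi)^G\oplus\mathcal K$. The argument with (3.3) applies to $h(X_\psi)^G$ without change. It suffices to show that $\mathcal K$ is a sum of Lefschetz motives, because their multiplicities are then the coefficients of $\Theta$.

We work in Voevodsky's category of rational motives. The morphism $M\to X_\psi/G$ is an isomorphism over the open torus. The boundary of $X_\psi/G$ is stratified by the varieties $F_I^\circ/G$, where $I$ is a proper subset and $F_I^\circ$ is the locus with nonzero coordinates. The boundary of $M$ is stratified by products of these varieties with tori.

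By (3.2), every character of $\mu_d^I/\mu_d$ which is trivial on $G$ has order at most two. So the image of $G$ in this group contains all squares. The substitution $y_i=x_i^{d/2}$ then presents $F_I^\circ/G$ as a finite group quotient of
$$\Big\{\sum_{i\in I} y_i^2=0,\quad \prod_{i\in I} y_i\ne0\Big\}.$$
This variety is obtained from a smooth quadric by removing quadrics whose intersections are smooth quadrics. Its motive is mixed Tate.

Both boundaries are therefore mixed Tate, and by localization so is $\mathcal K$. The Chow weight structure restricts to the thick subcategory generated by Lefschetz motives [Bo]. So a Chow motive in this subcategory is a sum of Lefschetz motives. ∎

## 4. The algebra of polyvector fields

We first compute dimensions in low degrees, and then construct a basis.

**Claim 4.1.** *For $k\le8$, the dimension of $HT^k(M)$ is the number of pairs $(j,w)$ with $j\ge0$, $w\in C$ and $2j+|w|=k$.*

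*Proof.* The space $HT^k(M)$ is the sum of the spaces $H^{n-p,q}(M)$ with $p+q=k$. Since $k<n$, these Hodge types are off the diagonal. By Proposition 3.1, only $H^n_{\rm prim}(X_\psi)^G$ contributes.

Its Hodge numbers can be computed at $\psi=0$. By (3.1), the character (3.2) contributes to degree
$$2(|a|-1)=2(c-1)+|w|,$$
provided that none of its coordinates is zero. If $w\notin C$, then $|w|\ge d-N\ge12$, so this degree exceeds $8$. If $w\in C$, the condition on the coordinates is $c\ge1$. Put $j=c-1$. ∎

Let $\kappa\in H^1(M,T_M\otimes\mathcal L^{-1})$ be the class of the normal sequence of $M\subset P$. There is an algebra homomorphism
$$\rho:\ \bigoplus_{k\ge0}\mathbb C[x]^{\tilde G}_{kd}\longrightarrow\bigoplus_{k\ge0}H^k(M,\Lambda^kT_M),\qquad \rho(F)=F\kappa^k$$
(compare [Ma]). The group $G_0$ acts on $P$ through its torus and preserves $f$. So it acts on $M$, and $\rho$ is equivariant. Put
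$$\varepsilon=\rho(e)\in HT^2(M),\qquad y_w=\rho\Big(\prod_{i\in w}x_i^{d/2}\Big)\in HT^{|w|}(M)\quad(w\in C).$$

**Lemma 4.2.** *One has $\varepsilon^n\neq0$, and*
$$y_u\,y_w=(\psi\varepsilon)^{|u\cap w|}\,y_{u+w}.\tag{4.1}$$

*Proof.* In degree $d$, the map $\rho$ is the connecting homomorphism $H^0(M,\mathcal L)\to H^1(M,T_M)$. It kills the normal components of vector fields on $P$. By (2.1), $\rho(x_i^d)=\psi\varepsilon$. This gives (4.1).

The same description shows that $\varepsilon$ is a nonzero scalar multiple of the Kodaira–Spencer class of $\partial_\psi$. It suffices to show that the $n$-th power of this class acts nontrivially on the subvariation $H^n_{\rm prim}(X_\psi)^{G_0}$.

By (3.1), this subvariation has Hodge numbers $(1,\dots,1)$. By [Gr], its graded pieces are the $\tilde G_0$-invariant parts of the Jacobian ring of $f$ in degrees $0,d,\dots,nd$. The Kodaira–Spencer class acts on them as a multiple of $e$.

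Every $\tilde G_0$-invariant monomial is a product of powers of $e$ and of the $x_i^d$. In the Jacobian ring $x_i^d=\psi e$. So $e^n$ spans the one-dimensional last piece, and it is nonzero. ∎

**Proposition 4.3.** *For $k\le8$, the elements $\varepsilon^jy_w$ with $2j+|w|=k$ form a basis of $HT^k(M)$.*

*Proof.* By Lemma 4.2,
$$(\varepsilon^jy_w)\cdot(\varepsilon^{\,n-j-|w|}\,y_w)=\psi^{|w|}\varepsilon^n\neq0 .$$
So these elements are nonzero. For fixed $k$ they belong to distinct characters $\chi_w$ of $G_0$. Hence they are independent, and Claim 4.1 shows that they span. ∎

*Proof of Theorem 1.* By (4.1), a product of two basis elements of total degree eight is a nonzero multiple of a basis element. The basis elements obtained from two factors of positive degree are:

- the elements $\varepsilon^jy_w$ with $j>0$;
- the elements $y_w$ with $w$ decomposable.

So $g_8(HT(M))$ is the number of indecomposable words of weight eight. By Corollary 1.2 it equals $128b$. This proves (3).

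Part (2) is Propositions 3.2 and 3.3.

For (1), Proposition 4.3 gives $HT^2(M)=H^1(T_M)=\mathbb C\varepsilon$, so the family is versal. The summand $H^n_{\rm prim}(X_\psi)^{G_0}$ is the Dwork variation of rank $n+1$. Its monodromy at infinity is maximally unipotent [HST, §1]. The fundamental group and the holonomy were computed above. ∎

## 5. Two mirrors of one manifold

### 5.1 The quintic and its mirror

In this section $d=5$ and $\psi^5\ne1$, with $X_\psi$ and $G_0$ defined as in §2. Let $\Gamma=\mathbb Z/5$ be generated by the cyclic permutation $\sigma$ of the coordinates.

Let $Y=X_0$ be the Fermat quintic. Let $Q=Q_\psi$ be the $G_0$-Hilbert scheme of $X_\psi$. It is a projective crepant resolution of $X_\psi/G_0$ [BKR], and $\Gamma$ acts on it by functoriality. This is the mirror quintic. It has $h^{1,1}=101$, $h^{2,1}=1$ and $H^3(Q)=H^3(X_\psi)^{G_0}$ [CK].

**Lemma 5.1.** *The group $\Gamma$ acts freely on $Q$ and on $Y$. It acts trivially on $H^3(Q)$ and on $H^{\rm even}(Y)$. Each nontrivial character occurs $20$ times in each of $H^2(Q)$, $H^4(Q)$, $H^{2,1}(Y)$ and $H^{1,2}(Y)$, and in no other Hodge component.*

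*Proof.* Let $g\in\tilde G_0$ and $j\not\equiv0 \pmod 5$. Then $(g\sigma^j)^5=1$. So any eigenvector of $g\sigma^j$ can be scaled to have all its coordinates in $\mu_5$. At such a point $f=5(1-\psi e)\ne0$. Hence $\Gamma$ acts freely on $X_\psi/G_0$, and therefore on $Q$ and on $Y$.

The permutation $\sigma$ is even and fixes $e$ and $f$. So it fixes the volume form and the residues spanning $H^3(X_\psi)^{G_0}$.

The Lefschetz formula now shows that each $\sigma^j\neq1$ has trace $1$ on $H^2(Q)$ and on $H^4(Q)$. The holomorphic Lefschetz formula for $\Omega_Y^1$ gives trace $1$ on $H^{1,2}(Y)$. These spaces have dimension $101$, so the multiplicities are $21,20,20,20,20$. Conjugation gives the same for $H^{2,1}(Y)$. ∎

Let $A$ denote either $HT(Q)$ or $QH(Y)$. Its eigenspace decomposition $A=\bigoplus_{\chi\in\mathbb F_5}A_\chi$ satisfies
$$A^0=\mathbb C,\qquad A^1=0,\qquad A^{>6}=0,\qquad A_\chi\subset A^3\ \text{ and }\ \dim A_\chi=40\ \text{ for }\chi\ne0.\tag{5.1}$$

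For large $\psi$, the mirror theorem ([Gi], [CK]) identifies $H^3(Q)$ with $H^{\rm even}(Y)$ as filtered flat bundles. The remaining summands $H^{\rm even}(Q)$ and $H^3(Y)$ are locally constant and lie in filtration degree three. By Lemma 5.1 they are isomorphic representations of $\Gamma$. So $Q$ is a Hodge-theoretic mirror of $Y$, equivariantly for $\Gamma$.

### 5.2 The quotients

For $\lambda\in\{2,4\}\subset\mathbb F_5$, consider the following vectors of $\mathbb F_5^2$:
$$v_1=v_2=v_3=v_4=(1,0),\qquad v_5=v_6=(0,1),\qquad v_7=(1,1),\qquad v_8=(\lambda,1).$$
Let $c\in\mathbb F_5^2$ act on the $i$-th factor of an eightfold product by $\sigma^{c\cdot v_i}$. The action is free and preserves the volume form. Put
$$M_\lambda=(Q_{\psi_1}\times\dots\times Q_{\psi_8})/\mathbb F_5^2,\qquad W_\lambda=Y^8/\mathbb F_5^2 .$$
The Kuranishi space of $M_\lambda$ is the product of the Kuranishi spaces of the eight factors.

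Let $D_\lambda=\{w\in\mathbb F_5^8:\sum w_iv_i=0\}$. Both $HT(M_\lambda)$ and $QH(W_\lambda)$ have the form
$$R_\lambda=\bigoplus_{w\in D_\lambda}R_w,\qquad R_w=A_{w_1}\otimes\dots\otimes A_{w_8}.\tag{5.2}$$
Here each factor $A$ is taken at its own value of the parameter. For $HT$ this is the Künneth formula. For $QH$ it follows from the product formula [Be], because stable maps of genus zero lift to the étale cover.

Taking tensor products and invariants in §5.1 shows that $M_\lambda$ is a Hodge-theoretic mirror of $W_\lambda$.

**Proposition 5.2.** *The variations $H^k(M_2,\mathbb Q)$ and $H^k(M_4,\mathbb Q)$ over the common Kuranishi space are isomorphic for every $k$.*

*Proof.* Write $H^*(Q,\mathbb Q)=H^*(Q,\mathbb Q)^\Gamma\oplus K$. Then
$$H^*(M_\lambda,\mathbb Q)=\bigoplus_{S\subset\{1,\dots,8\}}\ \bigotimes_{i\notin S}H^*(Q_{\psi_i},\mathbb Q)^\Gamma\ \otimes\ \big(K^{\otimes S}\big)^{\mathbb F_5^2}.$$
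The last factor is a constant variation of Tate type. By Lemma 5.1, its Poincaré polynomial is $(20x^2+20x^4)^{|S|}$ times the number of words of $D_\lambda$ with support $S$.

The number of words with support contained in $S$ is $5^{|S|-r(S)}$, where $r(S)$ is the rank of $\{v_i\}_{i\in S}$. This rank does not depend on $\lambda$. By inclusion and exclusion, neither does the number of words with support exactly $S$. ∎

### 5.3 Generators of degree 24

A nonempty sequence in an abelian group is a *minimal zero-sum sequence* if its sum is zero and no nonempty proper subsequence has sum zero. Let $\nu(\lambda)$ be the number of $w\in(\mathbb F_5^*)^8$ for which $(w_1v_1,\dots,w_8v_8)$ is such a sequence.

**Lemma 5.3.** *One has $g_{24}(R_\lambda)=40^8\,\nu(\lambda)$.*

*Proof.* The product respects the decomposition (5.2), so we may treat each $w$ separately. The subalgebra $R_0=A_0^{\otimes8}$ is generated in degrees at most six.

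Let $w\ne0$ have support $S$. The space $R_w$ is generated over $R_0$ by its part of degree $3|S|$. So it contains no generators of degree $24$ unless $|S|=8$.

If $|S|=8$, then $R_w$ lies in degree $24$ and has dimension $40^8$. By (5.1), a nonzero product of two homogeneous elements of $A$ has degree three only if one factor is a scalar. Hence $R_uR_{u'}$, with $u+u'=w$, can be nonzero only if $u$ and $u'$ have disjoint supports. Moreover, $R_0^{>0}$ annihilates $R_w$.

Conversely, if $w=u+u'$ with $u,u'\in D_\lambda$ nonzero and of disjoint supports, then $R_uR_{u'}=R_w$. Such a decomposition exists exactly when the sequence $(w_iv_i)$ is not minimal. ∎

**Lemma 5.4.** *One has $\nu(4)=8$ and $\nu(2)=12$.*

*Proof.* Consider four nonzero elements of $\mathbb F_5$, no two of them opposite. They lie in $\{y,2y\}$ for some $y$. If both values occur, then either they contain $(y,2y,2y)$ or they are $(y,y,y,2y)$ up to order. Both of these sequences have sum zero. This gives two facts:

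- a sequence of length four without zero subsums is constant;
- the minimal zero-sum sequences of length four are the $16$ sequences $(y,y,y,2y)$, $y\ne 0$, in any order.

If $(w_iv_i)$ is minimal, the first fact gives $w_1=w_2=w_3=w_4$. Every element of $\mathbb F_5\times0$ is then the sum of $j$ of the first four terms, for exactly one $j\in\{0,\dots,4\}$.

It follows that $(w_iv_i)$ is a minimal zero-sum sequence if and only if $(w_5,w_6,w_7,w_8)$ is one in $\mathbb F_5$ and
$$w_1=w_2=w_3=w_4=w_7+\lambda w_8\neq0 .$$

Fix $y$. As the entry $2y$ takes its four positions, $w_7+\lambda w_8$ takes the values
$$(1+\lambda)y,\quad(1+\lambda)y,\quad(2+\lambda)y,\quad(1+2\lambda)y .$$
Two of them are nonzero for $\lambda=4$, and three for $\lambda=2$. There are four choices of $y$. ∎

*Proof of Theorem 2.* Put $W=W_4$, $M=M_4$ and $M'=M_2$. We have seen that $M$ is a Hodge-theoretic mirror of $W$. By Proposition 5.2, so is $M'$. Lemmas 5.3 and 5.4 give the numbers of generators. ∎

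## 6. Further questions

For holonomy $SU(n)$ and $n\le4$, the variations of Hodge structure with their Poincaré pairing determine $HT(M)$. We do not know the first dimension in which this fails. We also do not know whether there are examples with isomorphic integral variations.

Birational Calabi–Yau manifolds are expected to be derived equivalent, and hence to have the same Frobenius manifold. Theorem 1 shows that this cannot be deduced from an isomorphism of their Hodge structures or Chow motives alone. In the opposite direction, it is open from dimension six whether derived equivalent Calabi–Yau manifolds have the same Hodge numbers; see [Ab].
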